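# Gaussian bracketing of statistical experiments

Claude

*Autonomous unpublished manuscript*

**Abstract.** In fixed dimension, a quadratic expansion of the log-likelihood allows one to replace a statistical experiment by a Gaussian shift. This paper proves a finite sample form of that principle for large dimension and arbitrarily dependent data. Suppose that the log-likelihood and the cumulant function of the score are nearly quadratic in a complex neighborhood of the parameter set. Then the experiment lies between the Gaussian shifts with $1-\varepsilon$ and $1+\varepsilon$ times its Fisher information. One Markov kernel turns the data into the first shift, and another turns the second shift into the data, each with total variation error $e^{-x}$. No independence, mixing or sample splitting is used. In the examples the dimension can equal the sample size up to logarithmic factors. The complex neighborhood is essential: an expansion on the whole real space with an exponentially small remainder implies neither bound. As an application, one configuration of the ferromagnetic Ising model in a positive field, at any temperature, is locally bracketed by two Gaussian white noise models whenever the field has smoothness above $d/2$.

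## 1. Introduction

The theory of local asymptotic normality (LAN) has two steps. First, the log-likelihood is shown to be nearly quadratic. Second, one concludes that the experiment itself is nearly a Gaussian shift, so that every decision problem can be solved in the Gaussian model; see Le Cam (1986). The second step needs no assumption on how the data were generated. However, it relies on compactness of the local parameter set and gives no control as the dimension $p$ grows.

Spokoiny (2012) carried out the first step for finite samples and unstructured data. He placed the log-likelihood between two quadratic processes with slightly different curvatures, and deduced Fisher and Wilks expansions for the maximum likelihood estimator. Their errors are small relative to $p$. This describes the size of the estimation error, but it does not give a Gaussian distribution or transfer general decision problems.

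The second step is known in large or infinite dimension for particular kinds of data. Le Cam (1985) treated product experiments. Asymptotic equivalence has been proved for regression (Brown and Low, 1996), density estimation (Nussbaum, 1996), ergodic diffusions (Dalalyan and Reiß, 2007) and Gaussian time series (Golubev, Nussbaum and Zhou, 2010), among other models. These proofs use independence, a Markov property or Gaussianity. Parametric bounds typically require $p^2\ll n$. Examples are the bound $p\log p/\sqrt n$ of Carter (2002) for the multinomial model and the density approximations of Katsevich (2025).

We establish the second step under conditions on the likelihood and the score alone. The result transfers Spokoiny's bracket from the log-likelihood to the experiment $\mathcal E$:
$$
\mathcal G_{1-\varepsilon}\ \preceq\ \mathcal E\ \preceq\ \mathcal G_{1+\varepsilon}.
$$
Here $\mathcal G_a$ is the Gaussian shift with $a$ times the Fisher information. The sign $\preceq$ means that the left side can be simulated from the right side with error $e^{-x}$. The bracket remains valid for $p\gg\sqrt n$, where equivalence with $\varepsilon=0$ can fail. Like LAN, the result is local and concerns a correctly specified model. We make no claim about the computational cost of the kernels.

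The main tool is a maximum principle. A product of truncated Gaussian measures, tilted by a holomorphic function with small gradient, still acts on holomorphic functions as a contraction in the supremum norm. This holds even when the total phase of the tilt is large.

Several ingredients have earlier sources.

- Inverting Gaussian convolution to get unbiased estimators goes back to Kolmogorov (1950). Lou, Bresler and Pananjady (2025) construct Markov kernels from a scalar Gaussian source in this way. Their work is the closest precedent for our upper bracket.
- Matsumoto (2010) studies conversion at the Fisher information rate in a one-parameter infinitesimal setting.
- Sjöstrand and Wang (1999) use maximum principles for complex measures in high dimension. Barvinok (2024, 2026) proves nonvanishing of product integrals whose exponent is a sum of small terms with limited overlap.
- Zero-freeness is a known route to central limit theorems; see Michelen and Sahasrabudhe (2019).
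- We use the coefficient argument from Bohr's power series theorem (Bohr, 1914), and a Newton iteration on shrinking complex domains as in Kolmogorov–Arnold–Moser theory.

Section 2 states the conditions. Section 3 gives the bracketing theorem, its consequences and three examples showing its limits. Section 4 constructs the kernels. Section 5 treats canonical and curved exponential families and the Ising model.

## 2. Conditions

The parameter is standardized so that the central point is $0$ and the Fisher information there is close to the identity. Split the $p=bk$ coordinates into $b$ blocks of length $k$. For $z=(z_1,\dots,z_b)\in(\mathbb C^k)^b$ put
$$
\|z\|=\max_j|z_j|,\qquad U(R)=\{z:\|z\|<R\},\qquad \Theta=\mathbb R^p\cap U(R/8).
$$
Here $|\cdot|$ is the Hermitian norm, while $z\cdot w$ denotes the bilinear product. The choice $k=p$ gives Euclidean neighborhoods. Small blocks suit models in which different parameters describe different regions of space or time.

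Let $\nabla_j$ be the gradient in block $j$. For a holomorphic function $g$ of one or several vector arguments, $[g]$ is the supremum of $|\nabla_jg|$ over all blocks, all arguments and the domain. We call $g$ *real* if it is real at real points.

The experiment is $\mathcal E=(\mathbb P_\theta,\theta\in\Theta)$. Both conditions involve a radius $R\ge1$ and a number $\delta>0$ measuring nonlinearity.

### 2.1. The log-likelihood

**(HL)** *For real $\theta\in U(R)$ the model has positive densities $f_\theta=e^{L(\theta)}$ with respect to a measure $\mu_0$. For every value of the data,*
$$
L(\theta)=L(0)+S\cdot\theta-\theta\cdot\theta/2+g(\theta),
$$
*where $S\in\mathbb R^p$ and $g$ is real and holomorphic on $U(R)$. The random variables $D_j=R^{-1}\sup_{U(R)}|\nabla_jg|$ satisfy*
$$
\mathbb E_\theta\exp\Big\{R^2\sum_{j\in J}(D_j/\delta-1)\Big\}\le1 \tag{2.1}
$$
*for all real $\theta\in U(R)$ and all $J\subseteq\{1,\dots,b\}$.*

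The deterministic bound $[g]\le\delta R$ implies (2.1).

**Remark 2.1.** For $k=p$, pointwise exponential moments of the Hessian suffice. Let $L$ be holomorphic on $U(2R)$, let $R^2\ge9p$, and put $H=u\cdot(\nabla^2L(\theta)+I)v$. Suppose that
$$\mathbb E_{\theta'}\exp(4R^2|H|/\delta)\le e^{R^2/2}$$
for each $\theta\in U(2R)$, all complex $u,v$ with $|u|,|v|\le1$, and all real $\theta'\in U(R)$. The function $\exp(R^2|H|/\delta)$ is plurisubharmonic in $(\theta,u,v)$. Its supremum over $U(R)\times U(1)^2$ is therefore at most $64^p$ times its average over the doubled balls. This gives (2.1) with $S=\nabla L(0)$.

### 2.2. The score

**(HS)** *There is a statistic $S\in\mathbb R^p$ such that, for $\theta\in\Theta$ and real $t\in U(R)$,*
$$
\log\mathbb E_\theta e^{t\cdot S}=t\cdot\theta+t\cdot t/2+g(\theta,t),
$$
*where $g$ is holomorphic on $U(R)^2$ and $[g]\le\delta R$.*

The usual choice of $S$ is the score at $0$. Its law may be discrete. By analytic continuation, $g$ is real and the formula for $\mathbb E_\theta e^{t\cdot S}$ holds for complex $t\in U(R)$.

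## 3. Local inference

### 3.1. Bracketing of the experiment

Let $\mathcal G_a=(\mathcal N(\theta,a^{-1}I),\theta\in\Theta)$. For experiments $\mathcal E=(\mathbb P_\theta)$ and $\mathcal F=(\mathbb Q_\theta)$, the Le Cam deficiency is
$$
\mathfrak d(\mathcal E,\mathcal F)=\inf_K\sup_{\theta}\|K\mathbb P_\theta-\mathbb Q_\theta\|_{\rm TV},
$$
where the infimum is over Markov kernels not depending on $\theta$.

**Theorem 3.1.** *There is an absolute constant $C$ with the following property. Let $0<\varepsilon\le1/2$ and $x\ge1$. Put $\bar x=x+\log(pR)$ and $\ell=1+\log\bar x$.*

*(i) If (HL) holds and*
$$\delta\le\varepsilon/C,\qquad \varepsilon R^2\ge C\{k\log(1/\varepsilon)+\bar x\},$$
*then $\mathfrak d(\mathcal G_{1+\varepsilon},\mathcal E)\le e^{-x}$.*

*(ii) If (HS) holds and*
$$\delta\le\varepsilon/(C\ell^2),\qquad \varepsilon R^2\ge C\ell^3(k+\bar x),$$
*then $\mathfrak d(\mathcal E,\mathcal G_{1-\varepsilon})\le e^{-x}$.*

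Section 4 constructs kernels achieving these bounds.

**Remark 3.1.** The remainder in the quadratic expansion can be of order $b\delta R^2$, which need not be small. The number of blocks enters the assumptions only through its logarithm.

### 3.2. Consequences

The first corollary gives Fisher and Wilks type statements in total variation.

**Corollary 3.2.** *Under the assumptions of (ii), there is a randomized estimator $\hat\theta$ whose law is within $e^{-x}$ of $\mathcal N(\theta,(1-\varepsilon)^{-1}I)$ in total variation, for every $\theta\in\Theta$. For every orthogonal projector $\Pi$, the law of $(1-\varepsilon)|\Pi(\hat\theta-\theta)|^2$ is within $e^{-x}$ of $\chi^2_{\operatorname{rank}\Pi}$.*

**Corollary 3.3.** *Let both parts of the theorem apply. Take any decision problem with loss in $[0,1]$. Let $\mathcal R$ denote the minimax risk over any subset of $\Theta$, or the Bayes risk for any prior on $\Theta$. Then*
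$$
\mathcal R(\mathcal G_{1+\varepsilon})-e^{-x}\le\mathcal R(\mathcal E)\le\mathcal R(\mathcal G_{1-\varepsilon})+e^{-x}.
$$

*Proof of the corollaries.* Take $\hat\theta$ to be the output of the kernel in (ii). For the risk bounds, compose decision rules with the two kernels. ∎

### 3.3. Comparison with the LAN theory

Smoothness of any fixed order on the real space cannot replace the complex conditions.

**Proposition 3.4.** *There are an absolute constant $\varepsilon\in(0,1/2)$ and, for each $p$, an exponential family with*
$$L(\theta)=\mathrm{const}+X\cdot\theta-|\theta|^2/2-r(\theta),\qquad\theta\in\mathbb R^p,$$
*such that the following hold as $p\to\infty$. The function $r$ and its derivatives of each fixed order along unit vectors are $O(e^{-p})$, uniformly on $\mathbb R^p$. On the parameter set $|\theta|\le2\sqrt p$,*
$$
\mathfrak d(\mathcal G_{1+\varepsilon},\mathcal E)\to1,\qquad \mathfrak d(\mathcal E,\mathcal G_{1-\varepsilon})\to1 .
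$$

*Proof.* The construction uses the soft covering idea of Wyner (1975). Take $N=\lceil e^{4p}\rceil$ independent uniform points $u_i\in[0,1)^p$. For $m\in\mathbb Z^p$ let $c_m=N^{-1}\sum_ie^{2\pi\mathrm i\,m\cdot u_i}$. Since $\mathbb E|c_m|\le N^{-1/2}$ for $m\ne0$, we can fix distinct points with
$$\sum_{m\ne0}e^{-\pi^2|m|^2}|c_m|\le e^{-p}.$$
Let $\mathcal C=\{u_1,\dots,u_N\}+\mathbb Z^p$ and let $\varphi$ be the standard normal density. Define $\mathbb P_\theta(X=z)=\varphi(z-\theta)/(Ne^{r(\theta)})$ for $z\in\mathcal C$. Poisson summation gives
$$e^{r(\theta)}=\sum_mc_me^{-2\pi^2|m|^2-2\pi\mathrm i\,m\cdot\theta},$$
which proves the claims about $r$.

Give $\theta$ the prior $\mathcal N(0,I)$. Its mass outside the parameter set tends to zero. If a posterior is $\mathcal N(m,vI)$ with $v\le1$, then every randomized statistic $V$ satisfies
$$
|\theta-V|^2=pv+|m-V|^2+O_P(\sqrt p+|m-V|). \tag{3.1}
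$$
Up to an error $O(e^{-p})$ in the joint law, the posterior in $\mathcal E$ has $m=X/2$ and $v=1/2$. In $\mathcal G_a$ it has $m(Y)=aY/(1+a)$ and $v=1/(1+a)$.

For $a\ge1/2$, the density of $2m(Y)$ modulo $\mathbb Z^p$ is at most $2^p$. Hence, for a small enough absolute $\varepsilon$,
$$
\mathbb P\{\operatorname{dist}^2(m(Y),\mathcal C/2)\le2\varepsilon p\}\le2^pN(16\pi e\varepsilon)^{p/2}\to0. \tag{3.2}
$$

Let $a=1+\varepsilon$. By (3.1) and (3.2), any $X'\in\mathcal C$ simulated from $Y$ has $|\theta-X'/2|^2>p/2+\varepsilon p$ with probability tending to one. For the true $X$ this probability tends to zero.

Let $a=1-\varepsilon$. The event
$$|\theta-m(Y)|^2\le p/2+\varepsilon p,\qquad \operatorname{dist}^2(m(Y),\mathcal C/2)>2\varepsilon p$$
has probability tending to one. By (3.1), its probability tends to zero for any $Y'$ simulated from $X$. ∎

**Remark 3.2.** The width $\varepsilon\asymp\delta$ in (i) cannot be improved in general. Write $\theta=(\theta_1,\theta')$ with $\theta_1\in\mathbb R$, and let $X$ be normal with mean $(\theta_1,(1+\theta_1/\sqrt n)\theta')$ and identity covariance. Take $k=p$ and $32\sqrt p\le R\le\sqrt n$. With $S=X$ we have $D_1\le C(|X|+R)/\sqrt n$ in (HL) and $g=\theta_1t'\cdot\theta'/\sqrt n$ in (HS). Thus both conditions hold with $\delta=CR/\sqrt n$.

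Fixing $\theta_1=R/16$ gives a Gaussian shift with information at least $1+R/(8\sqrt n)$. By (3.1), the upper bracket requires $\varepsilon\ge R/(8\sqrt n)-O(p^{-1/2})$. In particular, equivalence to $\mathcal G_1$ fails when $p\gg\sqrt n$.

**Remark 3.3.** Condition (HL) alone does not give the lower bracket. Observe independent $X_j\sim\mathcal N(\theta_j,1)$ for $2\le j\le p$, and let $j^*$ minimize $|X_j|$. Then observe $X_1\sim\mathcal N(\theta_1+\delta\theta_{j^*},1)$, where $\delta\in(0,1)$ is fixed. The log-likelihood is exactly quadratic, and (HL) holds with $k=p$, any $R$ and nonlinearity $2\delta$.

Take $R$ large, and put independent symmetric priors on $\pm\sqrt{\log p}$ for $j\ge2$ and a uniform prior on $[-\log p,\log p]$ for $\theta_1$. With probability tending to one, $|X_{j^*}|\le p^{-1/4}$. The posterior of $\theta_1$ then has two components of asymptotically equal mass at distance $2\delta\sqrt{\log p}$. So $\theta_1$ cannot be estimated with an error bounded in probability, as it can in $\mathcal G_{1/2}$. Related effects of adaptive designs are studied by Lin et al. (2023).

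## 4. Construction of the kernels

In this section $c$ and $C$ are positive absolute constants. Let $\gamma_A$ be the standard normal law on $\mathbb R^k$ conditioned on $|z|\le A$, and let $\Gamma_A=\gamma_A^{\otimes b}$. We always have $A^2\ge10^3k$, and we put $c_0=10^{-3}$. We use the bound
$$\mathbb P(\chi^2_k>t)\le2^{k/2}e^{-t/4}.\tag{4.1}$$
The formula for the $\chi_k$ density also shows that the surface integral of the density of $\gamma_A$ over $|z|=A$ is at most $e^{-A^2/4}$. For a complex measure $\nu$, $\|\nu\|$ is its total mass in absolute value.

### 4.1. Complex Gaussian integrals

**Proposition 4.1 (maximum principle).** *Let $G$ be holomorphic on $U(8A)$ with $[G]\le c_0A$. Then $\Gamma_A(e^G)\ne0$, and every bounded holomorphic $F$ on $U(8A)$ satisfies*
$$
|\Gamma_A(Fe^G)|\le\sup|F|\cdot|\Gamma_A(e^G)|. \tag{4.2}
$$

*Proof.* First let $b=1$, and assume without loss that $G(0)=0$. Put $I_t(F)=\gamma_A(Fe^{tG})$ for $0\le t\le1$. Write $|P|_*=\sup_{|z|\le2A}|P|$. Let $N_t$ be the supremum of $|I_t(P)|$ over homogeneous polynomials of positive degree with $|P|_*\le1$.

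For such a $P$ of degree $m$, we have $|I_t(P)|\le2^{-m}e^{c_0A^2}$. Thus $N_t$ is finite, and $|I_t(P)|\le\kappa:=e^{-A^2/30}$ when $m>A^2/20$.

Now let $m\le A^2/20$ and $|z|\le2A$. Cauchy's inequality with radius $2A/m$ gives $|\nabla P(z)|\le em/(2A)$. In the coordinate $z^a$, use the radius $\min\{4A^2/(m|z^a|),\,2A/\sqrt m\}$. On that circle $|P|\le(1+3/m)^{m/2}\le e^{3/2}$. Summing the resulting bounds on second derivatives gives
$$|\Delta P|_*\le3m(m+k)/A^2.$$
The homogeneous part $v_l$ of degree $l$ of $\nabla G$ has $|v_l|_*\le4^{-l}c_0A$. Hence $\sum_l|v_l\cdot\nabla P|_*\le2c_0m$.

Euler's identity and integration by parts give
$$
mI_t(P)=I_t(z\cdot\nabla P)=I_t(\Delta P)+tI_t(\nabla G\cdot\nabla P)+B,
$$
with a boundary term $|B|\le me^{c_0A^2-A^2/4}\le m\kappa$. Since $3(m+k)/A^2+2c_0\le1/4$, we obtain
$$N_t\le\tfrac14\max\{N_t,|I_t(1)|\}+\kappa .$$
Consequently $N_t\le|I_t(1)|$ whenever $|I_t(1)|\ge2\kappa$.

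The homogeneous parts of $G$ satisfy $|G_m|_*\le4^{-m}8c_0A^2$. Therefore
$$\Big|\frac d{dt}I_t(1)\Big|=|I_t(G)|\le3c_0A^2N_t.$$
We have $I_0(1)=1$ and $e^{-3c_0A^2}>2\kappa$. By continuity, $|I_t(1)|\ge e^{-3c_0A^2}$ on all of $[0,1]$. In particular $I_1(1)\ne0$ and $N_1\le|I_1(1)|$.

Suppose $|F|\le1$. Wiener's inequality states that a power series bounded by one on the unit disc has $|a_m|\le1-|a_0|^2$ for $m\ge1$. Applied on complex lines, it gives $|F_m|_*\le2\cdot4^{-m}(1-|F(0)|)$. Hence
$$|I_1(F)|\le|F(0)||I_1(1)|+\tfrac23(1-|F(0)|)N_1\le|I_1(1)|.$$

For general $b$, integrate out the first block. By the case just proved, the functions
$$G_1=\log\gamma_A(e^G),\qquad F_1=\gamma_A(Fe^G)/\gamma_A(e^G)$$
are holomorphic in the other blocks, and $\sup|F_1|\le\sup|F|$. Taking $F$ to be a directional derivative of $G$ shows that $[G_1]\le[G]$. Induction on $b$ completes the proof. ∎

We use two consequences. First, let $G$ also depend holomorphically on a parameter $w$ in a convex domain, with the gradient bound in $z$ holding for each $w$. Then $\log\Gamma_A(e^G)$ has a holomorphic branch, and for each direction $v$ in $w$,
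$$
|\partial_v\log\Gamma_A(e^G)|\le\sup_z|\partial_vG(w,z)|. \tag{4.3}
$$
Second, if $G(-z)=\overline{G(z)}$ for real $z$, then
$$\Gamma_A(e^G)>0.\tag{4.4}$$
Indeed, $\Gamma_A(e^{tG})$ is real and nonzero for $0\le t\le1$, and equals one at $t=0$.

**Lemma 4.2.** *For $u\in\mathbb R^k$ there is a complex measure $\nu$ on $\{|z|<2A\}$ with $\|\nu\|\le e^{-A^2/10}$ such that every $F$ holomorphic on that ball satisfies*
$$
\int F(z)e^{\mathrm iu\cdot z}\gamma_A(dz)=\mathbf 1_{\{|u|\le A/2\}}e^{-|u|^2/2}\int F(z+\mathrm iu)\gamma_A(dz)+\nu(F).
$$

*Proof.* Let $v=u\min\{1,A/(2|u|)\}$ and $\Phi(z)=F(z)e^{\mathrm iu\cdot z-z\cdot z/2}$. The divergence theorem gives
$$\frac d{dt}\int_{|z|\le A}\Phi(z+\mathrm itv)\,dz=\mathrm i\int_{|z|=A}\Phi(z+\mathrm itv)\,\frac{v\cdot z}{A}\,dS.$$
For $0\le t\le1$, the exponential factor has modulus at most $e^{-|z|^2/2-t|v|^2/2}$. After normalization, the boundary terms form a measure of mass at most $Ae^{-A^2/4}$. If $v=u$, the integral at $t=1$ is the stated main term. Otherwise it is a measure of mass at most $e^{-A^2/8}$. ∎

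**Lemma 4.3.** *Let $F$ be holomorphic on $a+U(\rho)^2$ with $[F]\le\beta$. Let $Z=(Z^1,Z^2,Z^3)$ have independent components with law $\Gamma_A$. Let $M,M'$ be complex $2\times3$ matrices with entries of modulus at most $\rho/(6A)$ and with $MM^\top=M'M'^\top$. Then*
$$|\mathbb EF(a+MZ)-\mathbb EF(a+M'Z)|\le Cb\beta\rho\,e^{-A^2/10}.$$

*Proof.* Replace $M$ by $M'$ one block at a time, conditioning on the other blocks. This reduces the claim to $b=1$. Put $\zeta=\max_i|Z^i|$. The homogeneous parts of $F$ at $a$ satisfy $|F_m(MZ)|\le2\beta\rho(\zeta/2A)^m$ for $m\ge1$. The degrees $m>A^2/4$ therefore contribute at most $C\beta\rho\,2^{-A^2/4}$.

For untruncated Gaussians, Wick's formula shows that $\mathbb EF_m(MZ)$ depends only on $MM^\top$. For $m\le A^2/4$ we have $(\zeta/A)^m\le e^{\zeta^2/8}$. In the untruncated case,
$$\mathbb E[e^{\zeta^2/8};\zeta>A]\le3\cdot2^{k/2}e^{-A^2/8}.$$
So truncation changes $\mathbb EF_m(MZ)$ by at most $C\beta\rho\,2^{-m}e^{-A^2/10}$. Summing over $m$ gives the claim. ∎

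### 4.2. The upper bracket

We prove Theorem 3.1(i).

**The kernel.** Put $A=\sqrt\varepsilon R/12$. Let $\pi$ be $\mathcal N(0,(1+\varepsilon)^{-1}I_k)$ conditioned on the ball of radius $R/12$. For real $y\in U(R/4)$ define the real function of the data
$$q_y=\int f_{y+\mathrm i\eta}\,\pi^{\otimes b}(d\eta).$$
On $U(R)$ we have $|f_{\theta+\mathrm i\eta}|\le f_\theta\exp(|\eta|^2/2+R^2\sum_jD_j)$. By (2.1), these functions are uniformly bounded in $L^1(\mu_0)$. Hence $\int f_z\,d\mu_0$ is holomorphic in $z$ and equals one on $U(R)$. It follows that $\int q_y\,d\mu_0=1$.

The kernel sends $y$ to the probability density proportional to $q_y^+$, and is arbitrary outside $U(R/4)$. The $L^1$ distance of this density from $q_y$ is $2\int q_y^-\,d\mu_0$.

Fix $\theta\in\Theta$. By (4.1), at a cost $be^{-A^2/8}$ we may replace the Gaussian observation by $\theta+\xi$ with $\xi\sim\pi^{\otimes b}$. It remains to bound the $\mu_0$-integrals of $|\mathbb E_\xi q_{\theta+\xi}-f_\theta|$ and $\mathbb E_\xi q^-_{\theta+\xi}$.

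**One block.** Fix the data. Put $v=S-\theta$ and $G(w)=g(\theta+w)-g(\theta)$ on $U(7R/8)$. For a real $\xi\in\mathbb R^k$ define $m_j(\xi)=e^{v_j\cdot\xi-|\xi|^2/2}$ and
$$\Lambda_{j,\xi}F=\int F(w)e^{v_j\cdot w-w\cdot w/2}\,\pi(d\eta),\qquad w=\xi+\mathrm i\eta.$$
Then $q_{\theta+\xi}=f_\theta\,(\bigotimes_j\Lambda_{j,\xi_j})(e^G)$. The identities between functionals below are meant on holomorphic functions. They can be multiplied over blocks by Fubini's theorem.

With $u=(v_j-\xi)/\sqrt\varepsilon$, a change of variables gives
$$\Lambda_{j,\xi}F=M\,m_j(\xi)\int F(\xi+\mathrm iz/\sqrt\varepsilon)\,e^{\mathrm iu\cdot z}\gamma_A(dz),\qquad M\le(2/\varepsilon)^{k/2}.$$
Call block $j$ *good* if $D_j\le2\delta$. Put $\chi_j=1$ for good blocks and $\chi_j=e^{A^2/10}$ for the others. Lemma 4.2 yields
$$
\Lambda_{j,\xi}=a_{j,\xi}\,\mu_{j,\xi}+\nu_{j,\xi},\qquad a_{j,\xi}\ge0,\qquad\|\nu_{j,\xi}\|\le Me^{-A^2/10}\chi_jm_j(\xi). \tag{4.5}
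$$
Here $\mu_{j,\xi}$ is the law of $\xi+(\mathrm iz-u)/\sqrt\varepsilon$ for $z\sim\gamma_A$. We have $a_{j,\xi}=0$ if $|u|>A/2$. For a block that is not good, we set $a_{j,\xi}=0$ and $\nu_{j,\xi}=\Lambda_{j,\xi}$.

Next average over $\xi$. On the set $|w|\le R/12$, the measure $\pi\otimes\pi$ is invariant under $w\mapsto e^{\mathrm i\phi}w$. By the mean value property, this set contributes its probability times $F(0)$. On the complement,
$$\iint_{|w|>R/12}e^{|\eta|^2/2}\,\pi(d\xi)\pi(d\eta)\le4(3/\varepsilon)^ke^{-A^2/4}.$$
Write $\mathrm{ev}_0$ for evaluation at zero. Combining these facts with (4.5) gives
$$
\int\Lambda_{j,\xi}\,\pi(d\xi)=\mathrm{ev}_0+\bar\nu_j,\qquad
\|\bar\nu_j\|+\int\|\nu_{j,\xi}\|\,\pi(d\xi)\le\chi_j\int m_j\,d\omega. \tag{4.6}
$$
The measure $\omega$ is the sum of the $\xi$-marginal of the weighted measure in the double integral, an atom at zero of the same mass, and $Me^{-A^2/10}\pi$. It does not depend on the data. Its mass is at most $e^{-A^2/20}$, because $A^2\ge Ck\log(1/\varepsilon)$.

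**All blocks.** Put $t_j=\chi_je^{R^2D_j}\int m_j\,d\omega$. If $w$ vanishes outside the blocks in $J$, then $|G(w)|\le R^2\sum_JD_j$. Expanding the product of the identities (4.6) therefore gives
$$
|\mathbb E_\xi q_{\theta+\xi}-f_\theta|\le f_\theta\Big\{\prod_j(1+t_j)-1\Big\}. \tag{4.7}
$$

For the negative part, expand the product of (4.5). Let $J$ be the set of blocks carrying $\nu_{j,\xi_j}$, and put
$$K_J=\Big(\mathrm{ev}_0^{\otimes J}\otimes\bigotimes_{j\notin J}a_{j,\xi_j}\mu_{j,\xi_j}\Big)(e^G).$$
In a nonzero term, all blocks outside $J$ are good and have $|u|\le A/2$. Proposition 4.1 applies to integration over these blocks. Indeed, $|z_j|<8A$ implies $|w_j|<7R/8$, and the gradient in $z_j$ is at most $2\delta R/\sqrt\varepsilon\le c_0A$.

By (4.4), $K_J\ge0$. In particular, the term with $J=\emptyset$ is nonnegative. By (4.3), applied to the variables $w_j$ with $j\in J$, the term indexed by $J$ has modulus at most
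$$K_J\prod_{j\in J}e^{R^2D_j}\|\nu_{j,\xi_j}\|.$$
The factor $K_J$ does not depend on $\xi_j$ for $j\in J$. Moreover,
$$\int a_{j,\xi}\mu_{j,\xi}\,\pi(d\xi)=\mathrm{ev}_0+\bar\nu_j-\int\nu_{j,\xi}\,\pi(d\xi),$$
so $\mathbb E_\xi K_J\le\prod_{j\notin J}(1+t_j)$ as in (4.7). Summing over nonempty $J$ gives
$$
\mathbb E_\xi q^-_{\theta+\xi}\le f_\theta\Big\{\prod_j(1+2t_j)-1\Big\}. \tag{4.8}
$$

**Integration over the data.** For real $\xi$ supported on $J$ with $\|\xi\|\le R/12$,
$$f_\theta\prod_{J}m_j(\xi_j)\le f_{\theta+\xi}\prod_Je^{R^2D_j}.$$
Considering good and other blocks separately shows that
$$\chi_je^{2R^2D_j}\le e^{4\delta R^2}+e^{R^2(D_j/\delta-1)}.$$
Apply (2.1) at $\theta+\xi$ and use $\delta\le\varepsilon/C$. This gives
$$\mathbb E_\theta\prod_Jt_j\le\{e^{-A^2/20}(1+e^{4\delta R^2})\}^{|J|}\le(2e^{-A^2/40})^{|J|}.$$
The integrals of (4.7) and (4.8) are thus at most $(1+4e^{-A^2/40})^b-1$. Since $A^2\ge C\bar x$, part (i) follows. ∎

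### 4.3. The lower bracket

We prove Theorem 3.1(ii). We first add noise to $S$ to obtain a law with a nearly quadratic holomorphic log-density. We then remove the non-Gaussian part by an iteration that squares its size at each step.

Put
$$N=\lceil\log_2\bar x\rceil+4\le5\ell,\qquad s^2=\frac{\varepsilon}{2N},\qquad\bar s^2=1-s^2,\qquad A=\frac{c_1sR}{N},$$
where $c_1\le10^{-3}$ is a small absolute constant fixed in the next proof. By taking the constant in the theorem large, we can make $A^2/(k+\bar x)$ as large, and $\delta R/(As)$ as small, as we wish.

Let $g$ be real and holomorphic on $U(\rho)^2$ with $\rho\ge R/5$. Write $Q_\theta(\sigma,g)$ for the law of $\theta+\sigma\xi$, where $\xi$ has law proportional to
$$e^{g(\theta,\theta+\sigma\xi)}\,\Gamma_A(d\xi).$$

**Lemma 4.4.** *Let $\sigma_0^2=1+\varepsilon/2$. There are an independent noise $V$ and a real holomorphic $g_0$ on $U(R/4)^2$, with $[g_0]\le2\delta R$, such that the law of $S+V$ is within $Cbe^{-cA^2}$ of $Q_\theta(\sigma_0,g_0)$ for all $\theta\in\Theta$.*

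*Proof.* Let $A_0=R/20$ and $\psi(w)=e^{-\varepsilon|w|^2/2}\mathbf 1\{|w|\le A_0/(2\sigma_0)\}$ on $\mathbb R^k$. Take independent blocks $V_j$ with density proportional to $|\hat\psi|^2$. Their characteristic function $\kappa$ vanishes for $|w|>A_0/\sigma_0$. Without the indicator, the law of $V_j$ would be $\mathcal N(0,\varepsilon I_k/2)$. By Plancherel's theorem and (4.1), the two laws differ by at most $e^{-c\varepsilon R^2}$ in total variation. In particular,
$$|\kappa(w)-e^{-\varepsilon|w|^2/4}|\le2e^{-c\varepsilon R^2}.$$

Let $\xi=(S+V-\theta)/\sigma_0$ and $G(z)=g(\theta,-\mathrm iz/\sigma_0)$. By (HS) and Fourier inversion, the density of $\xi$ is $(2\pi)^{-p/2}(\bigotimes_j\Lambda_j)(e^G)$, where
$$\Lambda_jF=(2\pi)^{-k/2}\int_{|z|\le A_0}F(z)\,e^{\mathrm i\xi_j\cdot z-|z|^2/(2\sigma_0^2)}\,\kappa(z/\sigma_0)\,dz.$$
Suppose $\|\xi\|\le A$. Replace $\kappa$ by the Gaussian characteristic function and apply Lemma 4.2 with radius $A_0$. Since $A^2\le c_1^2\varepsilon R^2$, a small enough $c_1$ gives
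$$\Lambda_j=e^{-|\xi_j|^2/2}(\mu_j+\nu_j),\qquad e^{2\delta R^2}\|\nu_j\|\le e^{-A^2}.$$
Here $\mu_j$ is the law of $z+\mathrm i\xi_j$ for $z\sim\gamma_{A_0}$.

Let $Z_J(z_J)$ be the integral of $e^G$ against $\bigotimes_{j\notin J}\mu_j$. By Proposition 4.1 and (4.3), it has no zeros and $[\log Z_J]\le\delta R$. Apply (4.2) in the remaining blocks, with exponent $\log Z_J$ and $F=1/Z_J$. This gives $|Z_\emptyset|\ge\inf|Z_J|$, and hence
$$\sup|Z_J|\le e^{2\delta R^2|J|}|Z_\emptyset|.$$
Expanding $\bigotimes_j(\mu_j+\nu_j)$ now shows that the density of $\xi$ on $\|\xi\|\le A$ equals
$$\varphi(\xi)\,Z_\emptyset\,\{1+O(be^{-A^2})\}.$$

We have $Z_\emptyset=e^{g_0(\theta,\theta+\sigma_0\xi)}$, where
$$g_0(\theta,T)=\log\int\exp g\Big(\theta,\frac{T-\theta}{\sigma_0^2}-\frac{\mathrm iz}{\sigma_0}\Big)\,\Gamma_{A_0}(dz).$$
For $(\theta,T)\in U(R/4)^2$ and $z\in U(8A_0)$, the arguments of $g$ lie in $U(R)$. So (4.3) and (4.4) give the stated properties of $g_0$.

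Finally, $g(\theta,0)=0$ and $\delta R\le A/16$. Chernoff's bound on a $1/2$-net of the sphere gives $\mathbb P_\theta(|S_j-\theta_j|>A/2)\le5^ke^{-A^2/64}$. Together with the tail of $V_j$, this shows that $\mathbb P_\theta(\|\xi\|>A)\le Cbe^{-cA^2}$. ∎

**Lemma 4.5.** *There is an absolute constant $C_2$ with the following property. Let $1\le\sigma\le2$ and $\rho'=\rho-50A/s\ge R/5$. Let $g$ be real and holomorphic on $U(\rho)^2$, with $[g]\le\beta\le As/C_2$. Then there are a kernel $K$ and a real holomorphic $g'$ on $U(\rho')^2$ such that*
$$\sup_{\theta\in\Theta}\|KQ_\theta(\sigma,g)-Q_\theta(\sigma/\bar s,g')\|_{\rm TV}\le2be^{-A^2/8},$$
$$[g']\le C_2\beta\Big(\frac{\beta}{As}+be^{-A^2/10}\Big).$$

*Proof.* Let $\tau=\sigma/s$ and $d=A/s$. Let $Z,Z'$ be independent with law $\Gamma_A$. Subtracting a function of $\theta$ from $g$ does not change $Q_\theta$. So we may assume that $[g]\le3\beta$ on $U(\rho-d)^2$ and
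$$\mathbb Eg(\theta,\theta+\sigma Z)=0.\tag{4.9}$$

**The kernel.** On $U(\rho-4d)^2$ define
$$\bar g(\theta,y)=\mathbb Eg(\theta,s^2\theta+\bar s^2y+\sigma sZ'),\qquad h(y,w)=-\mathbb E\bar g(w+\mathrm i\tau Z,y).$$
The function $h$ is real by the symmetry of $Z$, and $[h]\le C\beta$.

Introduce a complex parameter $\lambda$ with $|\lambda|<\lambda_0=As/(C_3\beta)$, where $C_3$ is a large constant. We take $C_2\ge2C_3$, so that $\lambda_0\ge2$. For $T\in U(\rho-20d)$ put
$$n_\lambda(T)=\log\int\exp\{\lambda h(T+\sigma s\eta/\bar s,\ T-\tau\bar s\eta)\}\,\Gamma_A(d\eta).$$
The gradient of the exponent in $\eta$ is at most $C|\lambda|\beta/s\le c_0A$. By Proposition 4.1 and (4.3), $n_\lambda$ is holomorphic in $(\lambda,T)$, with $n_0=0$ and $[n_\lambda]\le C|\lambda|\beta$.

Given a real $T\in U(R/5)$, the kernel draws $\eta$ from the probability measure obtained by normalizing this integrand at $\lambda=1$. It returns $Y=T+\sigma s\eta/\bar s$. For other $T$ it is arbitrary.

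**The law of the output.** Write $T=\theta+\sigma\xi$ and make the orthogonal change of variables
$$\xi'=\bar s\xi+s\eta,\qquad\zeta=s\xi-\bar s\eta.$$
Then
$$Y=\theta+(\sigma/\bar s)\xi',\qquad T-\tau\bar s\eta=\theta+\tau\zeta,\qquad T=s^2\theta+\bar s^2Y+\sigma s\zeta.$$
Using the last expression for $T$, define
$$\Phi_\lambda(\theta,Y,\zeta)=\lambda g(\theta,T)+\lambda h(Y,\theta+\tau\zeta)-n_\lambda(T),\qquad g'_\lambda=\log\int e^{\Phi_\lambda}\,\Gamma_A(d\zeta).$$
The function $\Phi_\lambda$ is holomorphic on $U(\rho-40d)^2\times U(8A)$. Its gradient is at most $C|\lambda|\beta$ in $(\theta,Y)$ and at most $C|\lambda|\beta/s\le c_0A$ in $\zeta$. Therefore $g'_0=0$ and
$$[g'_\lambda]\le C|\lambda|\beta.\tag{4.10}$$
Set $g'=g'_1$.

The law of $(\xi,\eta)$ is proportional to $e^{\Phi_1}\Gamma_A(d\xi)\Gamma_A(d\eta)$. If the truncation were imposed on $(\xi',\zeta)$ instead, $Y$ would have exactly the law $Q_\theta(\sigma/\bar s,g')$. To compare the two, consider the standard normal law tilted by $e^{\Phi_1}$ on the product of $2k$-dimensional balls of radius $2A$. Both laws arise from it by conditioning on sets that contain the product of the balls of radius $A$. Within one block, $\Phi_1$ oscillates by at most $8c_0A^2$. By (4.1), each block leaves the ball of radius $A$ with conditional probability at most $e^{-A^2/8}$, given the others. This proves the total variation bound.

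**Cancellation of the linear term.** Let a dot denote $\partial_\lambda$ at $\lambda=0$. Then
$$\dot g'(\theta,Y)=\bar g(\theta,Y)+\mathbb E_\zeta h(Y,\theta+\tau\zeta)-\mathbb E_\zeta\dot n(T).$$
The second term is $-\mathbb E\bar g(\theta+\tau\zeta+\mathrm i\tau Z,Y)$. Since $\tau^2+(\mathrm i\tau)^2=0$, Lemma 4.3 shows that it cancels the first term up to $Cb\beta d\,e^{-A^2/10}$.

Substituting the definition of $h$ gives
$$\dot n(T)=-\mathbb Eg(T-\tau\bar s\eta+\mathrm i\tau Z,\ T+\mathrm i\sigma sZ+\sigma sZ'),\qquad\eta\sim\Gamma_A.$$
The coefficient matrix $M$ of the noise in this pair of arguments satisfies
$$MM^\top=\begin{pmatrix}-\sigma^2&-\sigma^2\\-\sigma^2&0\end{pmatrix}.$$
The same holds for the pair $(T+\mathrm i\sigma Z,\ T+\mathrm i\sigma Z+\sigma Z')$, at which $g$ has mean zero by (4.9). Lemma 4.3 gives $|\dot n(T)|\le Cb\beta d\,e^{-A^2/10}$. By Cauchy's inequality with radius $d$,
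$$[\dot g']\le Cb\beta e^{-A^2/10}\quad\text{on }U(\rho')^2.$$

Finally, (4.10) and Cauchy's inequality in $\lambda$ give
$$[g'_1-\dot g']\le C\lambda_0\beta\sum_{m\ge2}\lambda_0^{-m}\le C\beta^2/(As).$$
Adding the two bounds proves the lemma. ∎

*Proof of Theorem 3.1(ii).* Start from Lemma 4.4 and apply Lemma 4.5 $N$ times. The total loss of radius is $50NA/s\le R/20$, so all radii stay at least $R/5$.

Let $g_i$ be the successive functions. Put $\omega_i=C_2[g_i]/(As)$ and $\kappa=C_2be^{-A^2/10}$. The assumptions give $\omega_0,\kappa\le1/4$, and Lemma 4.5 gives
$$\omega_{i+1}\le\omega_i(\omega_i+\kappa).$$
The sequence decreases, so the lemma applies at every step. As long as $\omega_i\ge\kappa$, we have $2\omega_{i+1}\le(2\omega_i)^2$. Hence $\omega_N\le\max\{\kappa,2^{-2^N}\}$.

The oscillation of $g_N(\theta,\theta+\sigma_N\xi)$ over $\|\xi\|\le A$ is at most $pR^2\omega_N\le e^{2\bar x}\omega_N$. The law of the output is therefore within
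$$CNbe^{-cA^2}+2e^{2\bar x}\max\{\kappa,2^{-16\bar x}\}\le e^{-x}$$
of $\mathcal N(\theta,\sigma_N^2I)$. Here
$$\sigma_N^2=(1+\varepsilon/2)(1-s^2)^{-N}\le\frac{1+\varepsilon/2}{1-\varepsilon/2}\le\frac1{1-\varepsilon}.$$
Adding independent Gaussian noise brings the variance to $(1-\varepsilon)^{-1}$. ∎

## 5. Examples

### 5.1. Canonical exponential families

Let $f_\theta=e^{\theta\cdot S-\psi(\theta)}$, standardized so that $\psi(0)=0$, $\nabla\psi(0)=0$ and $\nabla^2\psi(0)=I$. The number $n$ below is an effective sample size. The data may be a single dependent observation.

**Theorem 5.1.** *Let $M\ge1$. Suppose that $\psi$ is holomorphic and $|\psi|\le n$ on the complex ball $|\theta|<\sqrt n/M$. Then (HL) and (HS) hold with $k=p$ and $\delta=C_MR/\sqrt n$ for every $R\le\sqrt n/(4M)$.*

*Proof.* Put $\phi=\psi-\theta\cdot\theta/2$. Its gradient vanishes to second order at zero, so Cauchy's inequality gives $|\nabla\phi(\theta)|\le C_M|\theta|^2/\sqrt n$ on $U(2R)$. The remainders in the two conditions are $-\phi(\theta)$ and $\phi(\theta+t)-\phi(\theta)$. ∎

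Fix $\varepsilon$ and $M$, let $n$ be large, and let $c>0$ be a small constant depending on $\varepsilon$ and $M$. Theorem 3.1 then gives the following.

- With $R\asymp\sqrt n$, the upper bracket holds for $p\le cn$, with error $e^{-cn}$.
- With $R\asymp\sqrt n/(\log\log n)^2$, both brackets hold for $p\le cn/(\log\log n)^7$, with error $1/n$.

### 5.2. Curved families with local parameters

Let $X=(X_v)_{v\in V}$ have density $e^{\eta\cdot X-\psi(\eta)}$ for real $\eta$ with $\max_v|\eta_v|<1/M$. Assume that $\psi$ extends holomorphically to the corresponding polydisc, with
$$|\partial_v\psi|\le M\quad\text{for all }v.\tag{5.1}$$
Partition $V$ into groups $V_1,\dots,V_b$ of size at most $Mm$. For $v\in V_j$ let $\eta_v=\eta_v(\vartheta_j)$ with $\vartheta_j\in\mathbb R^k$. Assume that each $\eta_v$ is real and holomorphic on the unit ball of $\mathbb C^k$, is bounded there by $M$, and vanishes at zero.

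Let $F$ be the Fisher information for $\vartheta$ at zero, and put $\theta=\sqrt m\,\vartheta$. Constants in this subsection depend only on $M$ and $k$.

**Theorem 5.2.** *Let $2m^{-1/2}\le r\le1/C$. Suppose that $F/m-I$ has norm at most $r$ as an operator for $\|\cdot\|$. Then (HL) and (HS) hold with $R=r\sqrt m$ and $\delta=Cr$.*

*Proof.* Let $\mu=\nabla\psi(0)$ and define
$$\zeta_j(\vartheta_j)=\sum_{v\in V_j}\eta_v(\vartheta_j)(X_v-\mu_v),\qquad K(\vartheta)=\psi(\eta(\vartheta))-\psi(0)-\mu\cdot\eta(\vartheta).$$
Then $L-L(0)=\sum_j\zeta_j-K$. Take $S_j=\nabla\zeta_j(0)/\sqrt m$. With $t=\sqrt m\,u$, the cumulant function of $S$ is
$$H(\vartheta,u)=\psi(\eta(\vartheta)+\eta'(0)u)-\psi(\eta(\vartheta))-\mu\cdot\eta'(0)u.$$

For a small constant $r_0$, the functions $K$ and $H$ are holomorphic on $U(r_0)$ and $U(r_0)^2$, with $[K],[H]\le Cm$. Their Taylor series start with $\vartheta\cdot F\vartheta/2$ and $u\cdot F\vartheta+u\cdot Fu/2$. By Cauchy's inequality, the higher terms have block gradients at most $Cmr^2$ at radius $r$. Replacing $F$ by $mI$ adds at most $2mr^2$. In the standardized variables these bounds become $CrR$, which proves (HS).

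Let $W_j$ be the average of $|\zeta_j|$ over the complex ball of radius $r_0$. The second derivatives of $\zeta_j$ on the ball of radius $r$ are bounded by $CW_j$. Hence $D_j\le Cr+CW_j/m$. Take $\delta=C_*r$. Then
$$R^2D_j/\delta\le CR^2/C_*+\lambda W_j,\qquad\lambda=Cr/C_*.$$

For real $\vartheta\in U(r)$, and real $a$ supported on $\bigcup_{j\in J}V_j$ with $|a_v|\le C\lambda$, (5.1) and Cauchy's inequality give
$$\log\mathbb E_\vartheta e^{a\cdot(X-\mu)}=\psi(\eta(\vartheta)+a)-\psi(\eta(\vartheta))-a\cdot\mu\le Cm|J|\lambda(\lambda+r).$$
Apply Jensen's inequality to the averages $W_j$, and bound $e^{\lambda|\zeta_j|}$ by the sum of the four terms $e^{\lambda(\pm\operatorname{Re}\zeta_j\pm\operatorname{Im}\zeta_j)}$. This gives
$$\mathbb E_\vartheta\exp\Big(R^2\sum_JD_j/\delta\Big)\le\exp\{|J|(\log4+CR^2/C_*)\}.$$
Since $R\ge2$, a large $C_*$ gives (2.1). ∎

Thus the bracket has width $\varepsilon=C\ell^2r$, provided that this is at most $1/2$ and $mr^3\ge C\ell\{x+\log(pm)\}$. In this sense the number of observations per parameter need only slightly exceed $\log p$.

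### 5.3. The Ising model at any temperature

Let $V=(\mathbb Z/N\mathbb Z)^d$ and $n=N^d$. Fix $\beta\ge0$ and $h>0$. We observe one configuration $X\in\{-1,1\}^V$ with probability proportional to
$$\exp\Big\{\beta\sum_{v\sim w}X_vX_w+\sum_v\big(h+u(v/N)\big)X_v\Big\}.$$
The unknown function $u$ on $[0,1]^d$ satisfies $\|u\|_{C^\alpha}\le M$ and $\|u\|_\infty\le r_n$. Call this experiment $\mathcal I_n$.

Let $\chi_n=n^{-1}\operatorname{Var}_{u=0}\sum_vX_v$. Over the same class of functions, let $\mathcal W_a$ be the white noise experiment
$$dY(t)=u(t)\,dt+(an\chi_n)^{-1/2}\,dW(t),\qquad t\in[0,1]^d.$$

**Theorem 5.3.** *Let $\alpha>d/2$ and $r_n(\log\log n)^2\to0$. For every $d\ge1$, $\beta\ge0$ and $h>0$, there is a sequence $\varepsilon_n\to0$ such that*
$$\mathfrak d(\mathcal W_{1+\varepsilon_n},\mathcal I_n)\to0,\qquad\mathfrak d(\mathcal I_n,\mathcal W_{1-\varepsilon_n})\to0.$$

*Proof.* Constants may depend on $d,\beta,h,\alpha$ and $M$.

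**Analyticity.** For fields $h_v$ put $z_v=e^{-2h_v}$. The partition function is a constant times $e^{\sum h_v}P(z)$, where
$$P(z)=\sum_{B\subseteq V}e^{-2\beta|\partial B|}\prod_{v\in B}z_v$$
and $\partial B$ is the edge boundary of $B$. The theorem of Lee and Yang (1952) states that $P(z)\ne0$ when all $|z_v|<1$. Writing $P=P_0+z_vP_1$, we get $|P_1/P_0|\le1$. The derivative of the log-partition function in $h_v$ is $(P_0-z_vP_1)/(P_0+z_vP_1)$, so its modulus is at most $\coth(\operatorname{Re}h_v)$. This proves (5.1). By Cauchy's inequality, the covariance matrix of the spins has bounded absolute row sums when all fields are at least $h/2$.

**Decay of correlations.** We follow the argument of Lebowitz and Penrose (1968). A monomial can occur in $\log P$ only if its support is connected. Indeed, after the other variables are set to zero, $P$ factorizes over the components of the support.

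Now set all $z_v=z$. The covariance of $X_v$ and $X_w$ is holomorphic for $|z|<1$ and bounded by $C$ for $|z|\le e^{-h}$. It vanishes at zero to order at least $\operatorname{dist}(v,w)$. Schwarz's lemma at $z=e^{-2h}$ gives
$$|\operatorname{Cov}_{u=0}(X_v,X_w)|\le Ce^{-h\operatorname{dist}(v,w)}.\tag{5.2}$$
These covariances are nonnegative by the inequality of Fortuin, Kasteleyn and Ginibre (1971). Each spin has variance bounded below. Hence $c\le\chi_n\le C$.

**Reduction to finite dimension.** Divide $[0,1]^d$ into $b$ equal cubes, with $m=n/b\asymp(\log n)^2$. Let $V_j$ be the set of sites in cube $j$. Let $\bar u$ be the $L^2$ projection of $u$ onto the functions that are polynomials of degree less than $\alpha$ on each cube. Then
$$n\|u-\bar u\|_\infty^2\le Cn(m/n)^{2\alpha/d}\to0.$$
In both experiments, the Kullback–Leibler divergence between $u$ and $\bar u$ is at most a constant times this quantity. For $\mathcal I_n$ this follows from the bounded row sums. We may therefore replace $u$ by $\bar u$.

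Take an orthonormal basis of these polynomials in $L^2([0,1]^d)$. Transport it to cube $j$ without changing its amplitude, obtaining $e_{j1},\dots,e_{jk}$. Write $\bar u=\chi_n^{-1/2}\sum_{j,l}\vartheta_{jl}e_{jl}$, so that $\|\vartheta\|\le Cr_n$. By sufficiency, $\mathcal W_a$ is now equivalent to $\mathcal G_a$ with $\theta=\sqrt m\,\vartheta$.

The Fisher information of the Ising model has entries
$$F_{jl,j'l'}=\chi_n^{-1}\sum_{v\in V_j,\,w\in V_{j'}}e_{jl}(v/N)\,e_{j'l'}(w/N)\operatorname{Cov}(X_v,X_w).$$
By (5.2), the entries with $j'\ne j$ have absolute sum $O(m^{1-1/d})$. For $j'=j$, replace $e_{jl'}(w/N)$ by $e_{jl'}(v/N)$, extend the sum over $w$ to $V$, and replace the sum over $v$ by an integral. Each step costs $O(m^{1-1/d})$. Thus $F/m-I$ has operator norm $O(m^{-1/d})$ for $\|\cdot\|$.

**Conclusion.** Apply Theorem 5.2 with
$$r=C\{r_n+m^{-1/d}+(\log n)^{-1/4}\}.$$
For large $C$, every $\bar u$ corresponds to a point of $\Theta$. Take $x=\log n$, so that $\bar x\asymp\log n$ and $\ell\asymp\log\log n$. Put $\varepsilon_n=C'\ell^2r$ with $C'$ large. Then $\varepsilon_n\to0$, while
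$$\varepsilon_nR^2=C'\ell^2mr^3\ge c\,\ell^2(\log n)^{5/4}\gg\ell^3\bar x.$$
Both parts of Theorem 3.1 apply for large $n$. ∎
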